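\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,pifont}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\per}{\overline}
\newcommand{\p}{{\overline p}}
\newcommand{\q}{{\overline q}}
\newcommand{\tp}{{\overline t}}
\newcommand{\e}{{\overline e}}
\newcommand{\om}{{\overline\omega}}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
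\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\stra}{\mathscr S}
\newcommand{\menos}{\smallsetminus}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Gd}{Gd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ex}{Ex}

\title[Gysin sequences for compact Lie group actions]{Gysin sequences for actions of compact connected Lie groups on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gysin braid of Royo Prieto and Saralegi-Aranguren links the cohomology of a manifold $M$ with an $S^3$-action, the intersection cohomology of the orbit space, and an exotic term.

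We treat every smooth action of every compact connected Lie group $G$. We construct a spectral sequence whose second page consists of intersection cohomology groups of $M/G$, and a Gysin sequence comparing its limit with $H^*(M)$. For perversities that do not increase with depth, the third term of this sequence is the part of high weight in the cohomology of the singular orbits. This gives a sharp criterion for convergence to $H^*(M)$.

For $G=S^3$ we allow all perversities $\per0\le\p\le\tp$. We show that the braid can be replaced by a single Gysin sequence with no exotic term, unless a stratum of codimension two contains an orbit $S^2$. We also show that the exotic term originally stated fails for certain perversities, and we find the correct one.
\end{abstract}

\maketitle

Let a compact connected Lie group $G$ act smoothly on a manifold $M$. If the action is free, the orbit map is a principal bundle and we have the Leray--de Rham spectral sequence
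\begin{equation}\label{classic}
E_2^{i,j}=H^i(M/G)\otimes H^j(G)\ \Longrightarrow\ H^{i+j}(M)
\end{equation}
(see \cite{GHV}). For $G=S^1$ or $S^3$ it has two rows and amounts to the Gysin sequence. It survives, with twisted coefficients, as long as all the orbits have the same dimension \cite{Raz}; see also \cite{RS26}. When this dimension varies, one looks for a version of \eqref{classic} built on the intersection cohomology $\IH^*_\p(M/G)$. Such versions are known for circle actions \cite{HS}, for semifree $S^3$-actions \cite{S93} and for a special class of torus actions \cite{S96}.

For general $S^3$-actions, Royo Prieto and Saralegi-Aranguren found that an additional, exotic, term enters \cite{RS13}. The main theorem of \cite{RS25} places this term in a \emph{Gysin braid}, together with $H^*(M)$ and two intersection cohomologies of $M/S^3$.

In this paper the group and the action are arbitrary. For every perversity $\p\le\tp$ we obtain a spectral sequence
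\begin{equation}\label{ss}
E_2^{i,j}=\bigoplus_w \IH^i_{\p-\per w}\bigl(M/G;\cH^{j,w}\bigr)\ \Longrightarrow\ \HH^{i+j}(M/G;\cX_\p)
\end{equation}
and a Gysin sequence
\begin{equation}\label{gys}
\cdots\to \HH^n(M/G;\cX_\p)\to H^n(M)\to \HH^n(\Sigma/G;\cE_\p)\to \HH^{n+1}(M/G;\cX_\p)\to\cdots
\end{equation}
(see Theorem~\ref{A}), where
\begin{itemize}
\item $\Sigma$ is the union of the orbits of non-maximal dimension, and $\tp(S)=\codim S-2$ for each stratum $S\subset\Sigma$,
\item the \emph{weight} $w$ is the internal degree in Cartan's isomorphism $H^*(G/K)=\Tor^{H^*(BG)}(H^*(BK),\R)$,
\item $\cH^{j,w}$ is the part of weight $w$ in the $j$-th cohomology of the orbits of maximal dimension,
\item $\cX_\p$ is a Koszul complex of Deligne sheaves, and
\item $\cE_\p$ is the \emph{exotic complex}. If $\p$ is \emph{descending}, that is, if it does not increase towards deeper strata, then the stalk cohomology of $\cE_\p$ at an orbit of $S$ is the part of weight $>\p(S)$ in the cohomology of that orbit.
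\end{itemize}

One would like \eqref{ss} to converge to $H^*(M)$, as \eqref{classic} does. This is false in general, and the following results say when it holds.

\begin{itemize}
\item[$\bullet$] Put $\om(S)=\dim G/G_x+\rk G-\rk G_x$ for $x\in S$. The exotic complex vanishes for every descending perversity with $\om\le\p\le\tp$, and $\om$ is itself descending. If the singular orbits are orientable, the inequality $\om\le\tp$ is also necessary for $\cE_\p$ to vanish for some perversity (Theorem~\ref{B}).

\item[$\bullet$] In particular, suppose that the generic isotropy groups are finite and that
\[
\codim\Sigma\ \ge\ \dim G+\rk G .
\]
Then \eqref{classic} holds with intersection cohomology in place of cohomology, each generator of $H^*(G)$ lowering the perversity by its degree plus one. The bound is optimal for every nontrivial $G\neq S^1$, and it is automatic for $S^1$ (Corollary~\ref{mobile}).

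\item[$\bullet$] For $G=S^3$ the perversity need not be descending. Assume again that the generic isotropy groups are finite. If $\per0\le\p\le\tp$, and $\p(S)\ge2$ on the strata containing an orbit $S^2$, we get the exact sequence
\begin{equation}\label{gys3}
\cdots\to H^{*-1}(M)\to \IH^{*-4}_{\p-\per4}(M/S^3)\to \IH^*_\p(M/S^3)\to H^*(M)\to\cdots .
\end{equation}
Such a perversity exists unless one of these strata has codimension two. In that case no choice of perversities gives a sequence of this form at the level of sheaves (Theorem~\ref{C}). So the exotic term of \cite{RS25} is avoidable except in codimension two. The reason is that \eqref{gys3} lowers the perversity by $4$ on all the strata, whereas \cite{RS25} lowers it by $2$ on the strata of two-dimensional orbits.

\item[$\bullet$] With the Euler perversity of \cite{RS25} we obtain a Gysin braid for all $\per0\le\p\le\tp$. We also identify its Gysin and co-Gysin terms, away from the ends of this range, with intersection cohomologies of $M/S^3$ (Theorem~\ref{D}). Its exotic term differs from the one stated in \cite{RS25} at one critical value of the perversity on each fixed stratum. The change is necessary: that statement fails for a linear action on $\R^7$ (Remark~\ref{Rem2}(a)).
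\end{itemize}

In rank at least two we have no closed formula for $\cE_\p$ when $\p$ is not descending. Remark~\ref{Rem1}(b) shows that the formula above does not extend to that case.

Two of our tools come from earlier work. The recovery of ordinary cohomology from equivariant cohomology through a Koszul complex goes back to Cartan for homogeneous spaces and belongs to the Koszul duality of \cite{GKM,MW}; see \cite{FW} for the relation with weights. Kiem and Woolf \cite{KW} describe the intersection complex of certain symplectic quotients as a truncation of the equivariant complex, and they study it by restriction to fixed point sets. Proposition~\ref{trunc} and the first step of Proposition~\ref{exotic} adapt their ideas.

Throughout, $M$ is connected, Hausdorff, second countable and without boundary. Coefficients are real. We write $r=\rk G$ and $\pi\colon M\to B=M/G$. The rank of a compact group is that of its identity component. Complexes of sheaves are bounded below, and $\simeq$ denotes isomorphism in the derived category. Our reference for compact group actions is \cite{Br}.

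Section~\ref{s1} sets up a functorial model for intersection cohomology. Section~\ref{s2} studies the Cartan complex as a sheaf on $B$, and Section~\ref{s3} combines the two to define $\cX_\p$. The general theorems are proved in Section~\ref{s4}, and the case of $S^3$ occupies Section~\ref{s5}.

\tableofcontents

\section{Intersection cohomology}\label{s1}

\subsection{Strata and perversities}
A \emph{stratum} is a connected component of a level set of $x\mapsto\dim G_x$. By the slice theorem, the orbit of $x$ has a neighborhood $G\times_{G_x}(V_0\oplus V)$, where $V_0$ is the subspace of the slice fixed by the identity component of $G_x$. The stratum of $x$ meets this neighborhood in $G\times_{G_x}V_0$. It follows that the strata form a locally finite family of invariant submanifolds, and that a stratum meeting the closure of another is contained in that closure. We write $S\preceq S'$ if $S\subset\per{S'}$. In this case $\codim S\ge\codim S'$, and the isotropy algebra along $S'$ is conjugate to a subalgebra of the one along $S$. Codimensions are always taken in $M$.

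By the principal orbit theorem there is exactly one open stratum. The other strata are \emph{singular}, and their union is $\Sigma$. We put $U=(M\menos\Sigma)/G$, and we use the same letter for a stratum and for its image in $B$. As in \cite{RS25}, the action is \emph{mobile} if the isotropy groups on $M\menos\Sigma$ are finite.

A \emph{perversity} $\p$ assigns an integer to each singular stratum. The constant perversity with value $w$ is $\per w$, and $\tp(S)=\codim S-2$. We view $\p$ as a function on $B$, equal to $+\infty$ on $U$. We call $\p$ \emph{descending} if $S\preceq S'$ implies $\p(S)\le\p(S')$. This means that the function $\p$ is lower semicontinuous, so it makes sense to say that $\p$ is descending over an open subset of $B$.

\subsection{Deligne sheaves}\label{deligne}
Let $\cF$ be a complex of sheaves and $q$ a lower semicontinuous function with values in $\Z\cup\{+\infty\}$. We denote by $\tau_q\cF$ the subcomplex of the sections whose germ at each point $b$ lies in the usual truncation $\tau_{\le q(b)}\cF_b$. By semicontinuity,
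\[
(\tau_q\cF)_b=\tau_{\le q(b)}\cF_b .
\]

Let $U_k\subset B$ be the open set where $\dim G_x\le k$, so that $U=U_{k_0}$ for some $k_0$. For $k>k_0$ let $\jmath_k\colon U_{k-1}\to U_k$ be the inclusion. The closed subset $U_k\menos U_{k-1}$ of $U_k$ is a topological sum of strata. Let $\Gd$ denote the Godement resolution. Given a complex $\cF$ on $U$ and a perversity $\q$, we put
\[
\cF_{k_0}=\cF,\qquad \cF_k=\tau_{q_k}\,\jmath_{k*}\Gd\cF_{k-1},\qquad D_\q\cF=\cF_{\dim G},
\]
where $q_k=\q$ on $U_k\menos U_{k-1}$ and $q_k=+\infty$ on $U_{k-1}$. Omitting all the truncations gives a complex $D_\infty\cF$ containing every $D_\q\cF$. The following properties are immediate.
\begin{itemize}
\item $D_\q$ is a linear functor and preserves quasi-isomorphisms.
\item If $n$ is even, then $D_\q(\cF[-n])=(D_{\q-\per n}\cF)[-n]$.
\item A chain map $\cF\to\cF'$ of even degree $n$ induces, functorially, a chain map $D_\infty\cF\to D_\infty\cF'$. It sends $D_\q\cF$ into $D_{\q+\per n}\cF'$.
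\item The cohomology sheaves of $D_\q\cF$ vanish along $S$ in degrees $>\q(S)$.
\end{itemize}

For a sheaf $\mathcal L$ on $U$, the complex $\IC_\q(\mathcal L)=D_\q\mathcal L$ is the Deligne sheaf of \cite{GM,Fr}. Its hypercohomology is $\IH^*_\q(B;\mathcal L)$. We omit $\mathcal L$ when it is the constant sheaf $\R$. The intersection cohomology of an open cone is that of its link in degrees $\le\q(\text{apex})$, and it is zero in higher degrees. This is the convention of \cite{RS25}, where the same groups are computed with differential forms (cf.\ \cite[Proposition~3.1.1]{S05}).

\subsection{Extension of morphisms}
The following argument is standard in intersection homology \cite{GM}.

\begin{lemma}\label{ext}
Let $k\ge k_0$ and let $\cF$ be a complex on $B$. Suppose that, along each stratum $S$ not contained in $U_k$, its cohomology sheaves vanish in degrees $>\tp(S)$. Then, in the derived category, every morphism $\cF\to R\pi_*\R$ defined over $U_k$ extends uniquely to $B$.
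\end{lemma}

\begin{proof}
We extend from $U_{l-1}$ to $U_l$ for each $l>k$. Let $\imath$ be the inclusion of $U_l\menos U_{l-1}$. The obstruction to existence lies in $\Hom(\imath^*\cF,\imath^!R\pi_*\R[1])$, and the ambiguity comes from $\Hom(\imath^*\cF,\imath^!R\pi_*\R)$. By the Thom isomorphism, $\imath^!R\pi_*\R$ has no cohomology along $S$ in degrees $<\codim S=\tp(S)+2$. So both groups vanish.
\end{proof}

\section{Equivariant differential forms}\label{s2}

\subsection{The Cartan complex}
Linear forms on a Lie algebra have degree $2$. For an open subset $O\subset B$ let
\[
\cB(O)=\bigl(S(\fg^*)\otimes\Omega(\pi^{-1}O)\bigr)^G
\]
be the Cartan complex. It computes $H^*_G(\pi^{-1}O)$ (see \cite{GS}). This defines a complex $\cB$ of fine sheaves of algebras over
\[
\mathsf R=S(\fg^*)^G=\R[c_1,\dots,c_r],\qquad \deg c_a=2d_a .
\]
For $b=\pi(x)$, we restrict polynomials to $\fg_x$ and forms to the point $x$. This gives a morphism of differential graded $\mathsf R$-algebras
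\begin{equation}\label{ev}
\ev_x\colon\cB_b\longrightarrow A_x:=S(\fg_x^*)^{G_x},
\end{equation}
with zero differential on the right. It is a quasi-isomorphism, because a tube around the orbit retracts equivariantly onto it and $H^*_G(G/G_x)=A_x$.

\subsection{The Koszul complex}
Let $x_1,\dots,x_r$ be exterior variables with $\deg x_a=2d_a-1$, so that $H^*(G)\cong\bigwedge(x_1,\dots,x_r)$. For $I\subset\{1,\dots,r\}$ let $x_I$ be the corresponding monomial, and put
\[
e_I=\sum_{a\in I}2d_a=\deg x_I+|I| .
\]
The \emph{Koszul complex} of a differential graded $\mathsf R$-module $A$ is $\Kos(A)=\bigoplus_IA\,x_I$, with the differential determined by that of $A$ and by $x_a\mapsto c_a$. Filtering by $|I|$ shows that $\Kos$ preserves quasi-isomorphisms.

\begin{proposition}\label{kos}
The algebra map $\varepsilon\colon\Kos(\cB)\to\pi_*\Omega$ that kills the $x_a$ and the polynomials of positive degree is a quasi-isomorphism. Hence $\Kos(\cB)\simeq R\pi_*\R$.
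\end{proposition}

\begin{proof}
It is clearly a chain map. Give $\Kos(\cB(O))$ the decreasing filtration by the number $n+e_I$, where $n$ is the degree of the factor in $S(\fg^*)$. This filtration is finite in each total degree, and the contraction term of the Cartan differential raises it. So the associated graded complex is $\bigl(\Kos(S(\fg^*))\otimes\Omega(\pi^{-1}O)\bigr)^G$, with the tensor product differential. Taking invariants commutes with cohomology, and the connected group $G$ acts trivially on $H^*(\pi^{-1}O)$. The cohomology of the graded complex is therefore $H^*(\Kos(\mathsf R))\otimes H^*(\pi^{-1}O)=H^*(\pi^{-1}O)$. It lies in filtration $0$, and $\varepsilon$ induces the identity on it.
\end{proof}

\subsection{Weights}
Taking stalks in Proposition~\ref{kos} and using \eqref{ev}, we recover Cartan's isomorphism of algebras
\[
H^*(G/G_x)=H^*(\Kos(A_x))=\Tor^{\mathsf R}(A_x,\R).
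\]
We give $\alpha\,x_I\in\Kos(A_x)$ the \emph{weight} $\deg\alpha+e_I$, which is its total degree plus $|I|$. The differential preserves weights, so $H^j(G/G_x)=\bigoplus_wH^j(G/G_x)_w$. For example, when $G=S^3$, the orbit $S^2$ has weights $0$ and $2$, while $\R P^2$ and the point have only the weight $0$.

We define a perversity $\om$ by
\[
\om(S)=\dim G/G_x+r-\rk G_x\qquad(x\in S).
\]
It is descending, since both the dimension and the rank of $G_x$ increase weakly towards deeper strata.

\begin{proposition}\label{weights}
The weights of an orbit contained in $S$ are at most $\om(S)$. If the orbit is orientable, its top class has weight $\om(S)$.
\end{proposition}

\begin{proof}
The ring $A_x$ is the ring of invariants of a finite group acting on a polynomial ring in $\rk G_x$ variables, and it is finite over $\mathsf R$. So it is a Cohen--Macaulay $\mathsf R$-module of dimension $\rk G_x$. By the Auslander--Buchsbaum formula, the largest $s$ with $\Tor_s^{\mathsf R}(A_x,\R)\neq0$ is $s_0=r-\rk G_x$ (see \cite{BH} for these facts). A class of degree $j$ in $\Tor_s$ has weight $j+s\le\dim G/G_x+s_0$.

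If the orbit is orientable, Poincar\'e duality shows that the top class is a multiple of a nonzero class of $\Tor_{s_0}$. So it lies in $\Tor_{s_0}$.
\end{proof}

\subsection{Truncations}
The adjunction maps give an $\mathsf R$-linear chain map $\cB\to D_\infty(\cB|_U)$. If $\q$ is descending, it sends $\tau_\q\cB$ into $D_\q(\cB|_U)$.

\begin{proposition}\label{trunc}
Let $\q\le\tp$. Over any open set where $\q$ is descending, the map $\tau_\q\cB\to D_\q(\cB|_U)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Suppose that this is known over $U_{k-1}$. Let $b$ be a point of a stratum $S\subset U_k\menos U_{k-1}$, and write $\jmath=\jmath_k$. We must show that the first of the maps
\[
H^n(\tau_\q\cB)_b\longrightarrow H^n(R\jmath_*\jmath^*\tau_\q\cB)_b\longrightarrow H^n(R\jmath_*\jmath^*\cB)_b
\]
is bijective for $n\le\q(S)$. Near $b$ we have $\q\ge\q(S)$, so $\cB/\tau_\q\cB$ has no cohomology there in degrees $\le\q(S)$. Hence the second map is bijective. The composition is the restriction $H^n_G(T)\to H^n_G(T\menos S)$ for a small tube $T$ around the orbit. It is bijective for $n\le\codim S-2$ by the equivariant Thom isomorphism.
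\end{proof}

\subsection{The regular part}\label{regular}
Let $L$ be the identity component of an isotropy group on $M\menos\Sigma$, let $N$ be its normalizer, and put $\Gamma=N/L$ and $P=(M\menos\Sigma)^L$. Then $M\menos\Sigma=G\times_NP$, the group $\Gamma$ acts on $P$ with finite isotropy groups, and $P/\Gamma=U$. Choose an $N$-invariant decomposition into ideals $\mathfrak n=\fl\oplus\fm$. Since $\fm$ centralizes $\fl$, the group $\Gamma$ acts on
\[
A=S(\fl^*)^L
\]
through the finite group $\pi_0\Gamma$.

For a finite-dimensional representation $E$ of $\pi_0\Gamma$, let $\Omega(E)$ be the complex of sheaves on $U$ of the $E$-valued forms on $P$ that are horizontal and $\Gamma$-invariant. By the slice theorem and the Poincar\'e lemma, it resolves a sheaf $\underline E$ whose stalk at $\pi(x)$ is $E^{\Gamma_x}$. This is a local system in the orbifold sense. We put $\Omega(A)=\bigoplus_n\Omega(A^n)[-n]$.

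\begin{proposition}\label{kappa}
There is a quasi-isomorphism of sheaves of differential graded algebras $\kappa\colon\cB|_U\to\Omega(A)$. We have $\kappa(c_a)=\sum_s\gamma_{a,s}$, where $s$ is even, $\gamma_{a,s}$ is a closed $s$-form with values in $A^{2d_a-s}$, and $\gamma_{a,0}$ is the constant $c_a|_\fl$.
\end{proposition}

\begin{proof}
Restriction to $\mathfrak n$ and to $P$ maps $\cB|_U$ to the Cartan complex of the $N$-manifold $P$, which is $\bigl(A\otimes S(\fm^*)\otimes\Omega(P)\bigr)^\Gamma$. The action of $\Gamma$ is locally free, so it admits an invariant connection. The Cartan homomorphism substitutes the curvature for the variable in $\fm$ and takes horizontal parts. It is a morphism of differential graded algebras from the Cartan complex to the basic forms \cite[Chapter~5]{GS}. We apply it to the identity component of $\Gamma$, tensor with $A$, and take $\pi_0\Gamma$-invariants. The composition is $\kappa$, and $\kappa(c_a)$ has the stated form.

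For $x\in P$, evaluation of $0$-forms at $x$ is a quasi-isomorphism from $\Omega(A)_{\pi(x)}$ to $A^{\Gamma_x}=A_x$. Its composition with $\kappa$ is \eqref{ev}. So $\kappa$ is a quasi-isomorphism.
\end{proof}

Let $\mathsf K^{j,w}$ be the part of degree $j$ and weight $w$ of $\Kos(A)$. It is a finite-dimensional representation of $\pi_0\Gamma$, and the cohomology of $\mathsf K^{*,w}$ is $H^*(G/L)_w$. We define
\[
\cH^{j,w}=\underline{H^j(G/L)_w}.
\]
Its stalk at $\pi(x)$ is $H^j(G/G_x)_w$. For a mobile action $A=\R$, and $\cH^{j,w}$ is the constant sheaf spanned by the $x_I$ with $\deg x_I=j$ and $e_I=w$.

\section{The complex $\cX_\p$}\label{s3}

Let $\cF$ be a complex of $\mathsf R$-modules on $U$. Multiplication by $c_a$ sends $D_{\p-\per{e_I}}\cF$ into $D_{\p-\per{e_{I\menos\{a\}}}}\cF$ for $a\in I$. So
\[
\Kos_\p(\cF)=\bigoplus_I\bigl(D_{\p-\per{e_I}}\cF\bigr)\,x_I
\]
is a subcomplex of $\Kos(D_\infty\cF)$. Filtering by $|I|$ shows that $\Kos_\p$ preserves $\mathsf R$-linear quasi-isomorphisms. We define
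\[
\cX_\p=\Kos_\p(\cB|_U).
\]

\begin{proposition}\label{filtr}
For any perversity $\p$, the complex $\cX_\p$ is quasi-isomorphic to a complex with a finite filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that
\[
F_j/F_{j-1}\simeq\bigoplus_w\IC_{\p-\per w}(\cH^{j,w})[-j].
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{kappa} we may replace $\cX_\p$ by $\Kos_\p(\Omega(A))$, where $c_a$ acts by $\kappa(c_a)$. The summand of this complex associated with $A^n$ and $I$ is $\bigl(D_{\p-\per{e_I}-\per n}\,\Omega(A^n)\bigr)[-n]\,x_I$. Grouping the summands according to $j=n+\deg x_I$ and $w=n+e_I$, we get
\[
\Kos_\p(\Omega(A))=\bigoplus_{j,w}\bigl(D_{\p-\per w}\,\Omega(\mathsf K^{j,w})\bigr)[-j]
\]
as graded sheaves. The differential is $d+\delta_0+\delta_2+\delta_4+\cdots$, where $d$ is the internal differential of the summands and $\delta_s$ is given by $x_a\mapsto\gamma_{a,s}$. The operator $\delta_s$ sends the summand $(j,w)$ to the summand $(j+1-s,w-s)$, and $\delta_0$ is induced by the differential of $\Kos(A)$. The forms $\gamma_{a,s}$ are closed and commute with each other, so all these operators anticommute.

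Let $F_j$ be the sum of the summands with first index $<j$ and of the kernel of $\delta_0$ in the summands with first index $j$. It is stable under $d$ and $\delta_0$. For $s\ge2$, the operator $\delta_s$ lowers the first index and preserves $\ker\delta_0$, so $\delta_sF_j\subset F_{j-1}$. Thus $F_j$ is a subcomplex, and the differential of $F_j/F_{j-1}$ is $d+\delta_0$.

Representations of $\pi_0\Gamma$ are semisimple. So $\mathsf K^{*,w}$ is equivariantly the direct sum of its cohomology and of complexes of the form $E\xrightarrow{\ \cong\ }E$. The functor $E\mapsto D_{\p-\per w}\Omega(E)$ is additive. It follows that $F_j/F_{j-1}$ is the direct sum of cones of isomorphisms and of the complexes $\bigl(D_{\p-\per w}\Omega(H^j(G/L)_w)\bigr)[-j]$. This is the required formula.

In particular $F_j/F_{j-1}$ is acyclic for $j>\dim G/L$. The $F_j$ exhaust the complex, so we may replace it by $F_{\dim G/L}$.
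\end{proof}

Along a singular stratum $S$, the term $(D_{\p-\per{e_I}}\cB|_U)\,x_I$ has no cohomology in degrees $>\p(S)-|I|$. Hence $\cX_\p$ has none in degrees $>\p(S)$. Over $U$, Proposition~\ref{kos} gives $\cX_\p\simeq R\pi_*\R$. If $\p\le\tp$, Lemma~\ref{ext} extends this isomorphism uniquely to a morphism $\varphi_\p$. We define the \emph{exotic complex} $\cE_\p$ by the distinguished triangle
\begin{equation}\label{triangle}
\cX_\p\xrightarrow{\ \varphi_\p\ }R\pi_*\R\longrightarrow\cE_\p\xrightarrow{\ +1\ }.
\end{equation}
Its cohomology sheaves are supported on $\Sigma/G$.

\begin{proposition}\label{stalks}
We work over an open subset of $B$ where $\p$ is descending. Consider the subcomplex
\[
\cW_\p=\bigoplus_I\bigl(\tau_{\p-\per{e_I}}\cB\bigr)\,x_I\ \subset\ \Kos(\cB).
\]
\begin{enumerate}
\item[(a)] At $b=\pi(x)$, the map $\varepsilon$ identifies $H^j(\cW_\p)_b$ with $\bigoplus_{w\le\p(b)}H^j(G/G_x)_w$.
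\item[(b)] If $\p\le\tp$, there is a quasi-isomorphism $\cW_\p\to\cX_\p$ whose composition with $\varphi_\p$ is $\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map \eqref{ev} sends $\tau_{\le n}\cB_b$ quasi-isomorphically to the part of $A_x$ of degree $\le n$. So it sends $(\cW_\p)_b$ quasi-isomorphically to the part of $\Kos(A_x)$ of weight $\le\p(b)$. This part is a direct summand.

(b) Each perversity $\p-\per{e_I}$ is descending and at most $\tp$. By Proposition~\ref{trunc}, the map $\cB\to D_\infty(\cB|_U)$ induces a quasi-isomorphism $\cW_\p\to\cX_\p$. Its composition with $\varphi_\p$ agrees with $\varepsilon$ over $U$, and hence everywhere by Lemma~\ref{ext}.
\end{proof}

\section{Gysin sequence for an arbitrary action}\label{s4}

\begin{theorem}\label{A}
Let a compact connected Lie group $G$ act smoothly on $M$, and let $\p\le\tp$ be a perversity.
\begin{enumerate}
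\item[(a)] There is a first quadrant spectral sequence
\[
E_2^{i,j}=\bigoplus_w\IH^i_{\p-\per w}(M/G;\cH^{j,w})\ \Longrightarrow\ \HH^{i+j}(M/G;\cX_\p).
\]
\item[(b)] The Gysin sequence \eqref{gys} is exact.
\item[(c)] Over any open set where $\p$ is descending, the $j$-th cohomology sheaf of $\cE_\p$ is the quotient of $R^j\pi_*\R$ whose stalk at an orbit $G/G_x\subset S$ is
\[
\bigoplus_{w>\p(S)}H^j(G/G_x)_w .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The filtration of Proposition~\ref{filtr} gives a spectral sequence starting from the groups $\HH^{i+j}(B;F_j/F_{j-1})$. Its first differential has bidegree $(2,-1)$, so we number this page $E_2$. This proves (a). Part (b) is the hypercohomology sequence of \eqref{triangle}, and (c) follows from Proposition~\ref{stalks}.
\end{proof}

When $\cE_\p\simeq0$, the spectral sequence converges to $H^*(M)$. The next theorem says when this occurs.

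\begin{theorem}\label{B}
Let a compact connected Lie group $G$ act smoothly on $M$.
\begin{enumerate}
\item[(a)] Let $\p\le\tp$ be descending. Then $\cE_\p\simeq0$ if and only if, for each singular stratum $S$, all the weights of the orbits in $S$ are at most $\p(S)$. This holds whenever $\om\le\p$.
\item[(b)] Suppose that
\begin{equation}\label{crit}
\codim S\ \ge\ \dim G/G_x+\rk G-\rk G_x+2
\end{equation}
for every singular stratum $S$ and every $x\in S$. Then $\om\le\tp$ and $\cE_\om\simeq0$.
\item[(c)] Suppose that the singular orbits are orientable, for instance that their isotropy groups are connected. If $\cE_\p\simeq0$ for some $\p\le\tp$, descending or not, then \eqref{crit} holds for every singular stratum.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{A}(c) and Proposition~\ref{weights}. Part (b) is the case $\p=\om$.

For (c), let $S'$ be maximal for $\preceq$ among the singular strata. Then $U\cup S'$ is open in $B$, and every perversity is descending over it. Theorem~\ref{A}(c) and the second assertion of Proposition~\ref{weights} give $\om(S')\le\p(S')\le\tp(S')$. Any singular stratum $S$ satisfies $S\preceq S'$ for some such $S'$. Hence $\om(S)\le\om(S')\le\tp(S')\le\tp(S)$.
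\end{proof}

\begin{corollary}\label{mobile}
Consider a mobile action whose singular strata have codimension at least $\dim G+r$. For every descending perversity with $\dim G+r-2\le\p\le\tp$, for instance the constant $\dim G+r-2$, there is a spectral sequence
\[
E_2^{i,j}=\bigoplus_{\deg x_I=j}\IH^i_{\p-\per{e_I}}(M/G)\,x_I\ \Longrightarrow\ H^{i+j}(M).
\]
For each nontrivial $G\ne S^1$, there is a mobile action with $\codim\Sigma=\dim G+r-2$ such that $\cE_\p\not\simeq0$ for all $\p\le\tp$.
\end{corollary}

\begin{proof}
A singular isotropy group has dimension and rank at least $1$, so $\om\le\dim G+r-2$. Now apply Theorems~\ref{A} and~\ref{B}(a).

For the last assertion, note that $\dim G+r-2=2n$ for some integer $n\ge1$. Choose a circle in $G$, let it act on $\C^n$ by scalars, and take $M=G\times_{S^1}\C^n$. The only singular stratum is $G/S^1$. It is orientable, it has codimension $2n$, and $\om=2n>\tp$ on it. Theorem~\ref{B}(c) applies.
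\end{proof}

For a mobile action the maximal singular strata have even codimension. Indeed, the identity component of the isotropy group acts almost freely on the normal sphere, so this sphere has odd dimension. The example therefore shows that the bound $\dim G+r$ is optimal.

\begin{remarks}\label{Rem1}\

(a) Suppose that $L$ has rank $r$. Then $\Gamma$ is finite, so $\delta_s=0$ for $s>0$ and the filtration of Proposition~\ref{filtr} splits. Moreover, weights and degrees coincide on all the orbits. So, for a descending perversity with $\dim G/G_x\le\p(S)\le\tp(S)$ for all $x\in S$, we get
\[
H^n(M)=\bigoplus_j\IH^{n-j}_{\p-\per j}(M/G;\cH^{j,j}).
\]
For $G=S^3$ this is the decomposition found in \cite{RS25} for non-mobile actions.

(b) The word ``descending'' cannot be removed from Theorem~\ref{B}(a). Let $G=S^1\times S^1$ act on $M=\C^2\times\C^2$, each circle acting by scalars on one factor. Then $B=\R^3\times\R^3$. There are two singular strata of codimension $4$, and the origin. In this order, $\om=(2,2,0)$ and $\tp=(2,2,6)$. Take $\p=(2,2,4)$.

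The link of the origin in $B$ is the join $S^2*S^2=S^5$. Its intersection cohomologies for the perversities $\p$, $\p-\per2$ and $\p-\per4$ are $H^*(S^2\times S^2)$, $H^*(S^5)$ and $H^*(S^5,S^2\sqcup S^2)$. We truncate them in degrees $4$, $2$ and $0$ respectively. This leaves Euler characteristics $4$, $1$ and $0$, so $E_2$ has Euler characteristic $4-2\cdot1+0=2$. Since $\chi(M)=1$, we have $\cE_\p\not\simeq0$, although $\om\le\p\le\tp$.
\end{remarks}

\section{Gysin braid for a mobile action of $S^3$}\label{s5}

In this section $G=S^3$, the action is mobile, and $\per0\le\p\le\tp$ is arbitrary. We have $\mathsf R=\R[c]$ with $\deg c=4$, and $D_\q(\cB|_U)\simeq\IC_\q$ by Proposition~\ref{kappa}.

Let $\stra_1$ be the family of strata with one-dimensional isotropy. Their orbits are $S^2$ or $\R P^2$, and their codimension is even. Let $\stra_3$ be the family of the components of the fixed point set $F$. We denote by $\jmath\colon B^\circ=B\menos F\to B$ the inclusion. Over $B^\circ$ every perversity is descending.

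For a complex $\cA$ on $B^\circ$, we write $T\cA$ for the truncation of $\jmath_*\Gd\cA$ at the level $\p(Q)$ along each $Q\in\stra_3$. This is the last step of the construction of \S\ref{deligne}. Once a point $b\in Q$ has been chosen, we abbreviate
\[
h^n(\cA)=H^n(R\jmath_*\cA)_b .
\]

\subsection{The Gysin sequence}

\begin{lemma}\label{fixed}
Let $f\colon\cA'\to\cA$ be a chain map on $B^\circ$, where $\cA'$ has no cohomology in degrees $<4$. Any isomorphism $\operatorname{cone}(f)\simeq R\pi_*\R|_{B^\circ}$ extends to an isomorphism $\operatorname{cone}(Tf)\simeq R\pi_*\R$.
\end{lemma}

\begin{proof}
Along $Q\in\stra_3$, the cone of $Tf$ has no cohomology in degrees $>\p(Q)$. So Lemma~\ref{ext} provides a morphism extending the given isomorphism. Fix $b\in Q$ and put $m=\codim Q$. We have the exact sequence
\[
\cdots\to h^n(\cA')\xrightarrow{\ f\ }h^n(\cA)\to H^n(S^{m-1})\to h^{n+1}(\cA')\to\cdots,
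\]
where $h^n(\cA')=0$ for $n<4$. Since $\p(Q)\le m-2$, the map $f$ is bijective for $1\le n\le\p(Q)$. In degree $0$ it is injective with cokernel $H^0(S^{m-1})$. So the stalk cohomology of $\operatorname{cone}(Tf)$ at $b$ is $\R$, in degree $0$, and it maps isomorphically onto $H^0(S^{m-1})$. The same is true of $R\pi_*\R$. The extension is compatible with these two maps, so it is an isomorphism at $b$.
\end{proof}

\begin{theorem}\label{C}
Consider a mobile action of $S^3$ on $M$.
\begin{enumerate}
\item[(a)] Let $\per0\le\p\le\tp$. Then $\cE_\p\simeq0$ if and only if $\p(S)\ge2$ for every stratum $S$ containing an orbit $S^2$. In this case there is a distinguished triangle
\[
\IC_{\p-\per4}[-4]\xrightarrow{\ c\ }\IC_\p\longrightarrow R\pi_*\R\xrightarrow{\ +1\ },
\]
and the Gysin sequence \eqref{gys3} is exact.
\item[(b)] There exist perversities $\p,\q$ and a distinguished triangle $\IC_\q[-4]\to\IC_\p\to R\pi_*\R\xrightarrow{+1}$ if and only if no stratum of codimension two contains an orbit $S^2$.
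\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{A}(c), the condition on $\p$ is equivalent to the vanishing of $\cE_\p$ over $B^\circ$. The complex $\cX_\p$ is the cone of
\[
c\colon\bigl(D_{\p-\per4}\,\cB|_U\bigr)[-4]\longrightarrow D_\p\,\cB|_U ,
\]
and this map is of the form $Tf$. So, if the condition holds, Lemma~\ref{fixed} gives an isomorphism $\cX_\p\simeq R\pi_*\R$. It is $\varphi_\p$ by the uniqueness in Lemma~\ref{ext}.

(b) If there is no such stratum, apply (a) with $\p=2$ on the strata containing an orbit $S^2$ and $\p=0$ on the others. Conversely, let $b$ be an orbit $S^2$ in a stratum of codimension two. Near $b$ the orbit space is a half-space whose boundary is this stratum. So, for any perversity, the stalk of the Deligne sheaf at $b$ is concentrated in degree $0$. A triangle as in the statement would then force $H^2(S^2)=0$.
\end{proof}

The obstruction in (b) can also be seen globally. For the diagonal action on $M=S^2\times S^2$, the orbit space is an interval and $H^2(M)\neq0$. So no sequence of the shape \eqref{gys3} is exact, whatever the two perversities.

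\subsection{The exotic term}
We now use the Euler perversity $\e$ of \cite[Section~3]{RS25}, equal to $2$ on $\stra_1$ and to $4$ on $\stra_3$. Over $B^\circ$ we put
\[
\cA_s=\tau_{\p+\per s}\,\cB\qquad(s=-2,0,2).
\]
By Proposition~\ref{trunc} we have
\begin{equation}\label{TA}
T\cA_0\simeq\IC_\p,\qquad T(\cA_{-2}[-4])\simeq\IC_{\p-\e}[-4].
\end{equation}
We define the \emph{co-Gysin complex} $\cK_\p=T\cA_2$ and its quotient $\cC_\p=\cK_\p/T\cA_0$.

The group $\Z_2=N(S^1)/S^1$ acts on the manifold $M^{S^1}$. For $S\in\stra_1$ let $p_S=\lfloor\p(S)/2\rfloor$. For $Q\in\stra_3$ let $k_Q$ be the codimension of $Q$ in $M^{S^1}$. For each $n\ge0$ we consider the following $\Z_2$-invariant sets:
\begin{itemize}
\item $Y_n$ is the closure of the union of the $S^{S^1}$ with $S\in\stra_1$ and $p_S=n$,
\item $F_n^+$ is the union of the fixed strata $Q\subset Y_n$ with $\p(Q)\ge2n+2+k_Q$, and
\item $F_n^-$ is the union of the fixed strata $Q\subset Y_n$ such that either $\p(Q)<2n+2$, or $\p(Q)=2n+2$ and $Q\subset Y_{n'}$ for some $n'<n$.
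\end{itemize}
The last case can only occur when $k_Q=1$, and never when $\p(S)$ depends only on $\codim S$. The \emph{exotic term} is
\begin{equation}\label{Ex}
\Ex^*_\p=\bigoplus_{n\ge0}H^{*-2n-2}\bigl(Y_n\menos F_n^+,\,F_n^-\bigr)^{(-1)^{n+1}},
\end{equation}
where the exponent selects an eigenspace of the generator of $\Z_2$.

\begin{proposition}\label{exotic}
We have $\HH^*(B;\cC_\p)\cong\Ex^*_\p$.
\end{proposition}

\begin{proof}
Let $\rho\colon M^{S^1}\to B$ be the orbit map. It is proper, and each nonempty fiber is a $\Z_2$-orbit. Write $H^*(BS^1)=\R[u]$. The generator of $\Z_2$ sends $u$ to $-u$, and we normalize $c$ so that it restricts to $u^2$.

\smallskip
$\bullet$ \emph{Step 1: the complex over $B^\circ$.} Consider on $B^\circ$ the complex
\[
\cR=\bigoplus_{n\ge0}\ \bigoplus_{l>n}\bigl(u^l\cdot\rho_*\Omega_{Y_n\menos F}\bigr)^{\Z_2},
\]
with the de Rham differential. Let $\cR'$ be its direct summand formed by the terms with $l=n+1$. Restriction to the circle and to $M^{S^1}$, followed by projection, is a chain map $\cB\to\cR$.

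Along $S\in\stra_1$, the germs of $\cA_0$ have degree $<2p_S+2$ and those of $\cA_2$ have degree $<2p_S+4$. So this map kills $\cA_0$ and sends $\cA_2$ into $\cR'$. At a point $x\in S^{S^1}$, the algebra $A_x$ of \eqref{ev} is $\R[u]$ or $\R[u^2]$, according as $x$ is moved or fixed by $\Z_2$. The stalk cohomology of $\cR$ is the part of $A_x$ of degree $>\p(S)$. Hence we have compatible quasi-isomorphisms
\[
\cB/\cA_0\to\cR,\qquad\cA_2/\cA_0\to\cR' .
\]
In particular there is a morphism $\cC_\p\to R\jmath_*\cR'$ that is an isomorphism over $B^\circ$.

\smallskip
$\bullet$ \emph{Step 2: the stalks at a fixed stratum.} Fix $b\in Q\in\stra_3$. Put $p=\p(Q)$ and $k=k_Q$, and let $V$ be the normal space to $Q$ at $b$. Let $\Theta_n$ be the part of the unit sphere of $V^{S^1}=\R^k$ that points into $Y_n$. It is empty, or the whole sphere $S^{k-1}$, or a single point; the last case requires $k=1$. We have
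\[
h^*(\cR')=\bigoplus_nH^{*-2n-2}(\Theta_n)^{(-1)^{n+1}} .
\]

Compare the long exact sequences of $T\cA_0\to T\cA_2\to\cC_\p$ and of $\cA_0\to\cA_2\to\cR'$. The map $H^i(\cC_\p)_b\to h^i(\cR')$ is bijective for $i<p$, and $H^i(\cC_\p)_b=0$ for $i>p$. For $i=p$ the map is injective, with image
\[
J=\ker\bigl(h^p(\cR')\to h^{p+1}(\cA_0)\bigr).
\]

By Step 1, $J$ is the intersection of the summand $h^p(\cR')\subset h^p(\cR)$ with the image of $h^p(\cB)$. Now $h^p(\cB)$ is the equivariant cohomology in degree $p$ of the unit sphere of $V$. Since $p\le\dim V-2$, it is the part of degree $p$ of $\R[c]$. The image of $c^l$ in $h^{4l}(\cR)$ is the constant class $u^{2l}$ on all the $\Theta_n$ with $n<2l$. It lies in $h^{4l}(\cR')$ if and only if $\Theta_n=\emptyset$ for all $n<2l-1$. We conclude:

\smallskip
\noindent$(*)$ \emph{If $p=2n+2$ with $n$ odd, and $\Theta_{n'}=\emptyset$ for all $n'<n$, then $J$ consists of the constants in $H^0(\Theta_n)$. Otherwise $J=0$.}

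\smallskip
These data determine $\cC_\p$ up to isomorphism. Indeed, the morphism of Step 1 factors through $T\cR'$. The cone of $\cC_\p\to T\cR'$ is supported on $F$, and along $Q$ it is the sheaf $h^p(\cR')/J$ placed in degree $p$. Since $T\cR'$ has no cohomology along $Q$ in degrees $>p$, the morphism from $T\cR'$ to this cone is determined by the map it induces in degree $p$. That map is the quotient by $J$.

\smallskip
$\bullet$ \emph{Final step.} Extend the constant sheaf of $Y_n\menos(F_n^+\cup F_n^-)$ by zero to $Y_n\menos F_n^+$, and let $\cY_n$ be its derived direct image on $Y_n$. Put
\[
\cC'=\bigoplus_n(\rho_*\cY_n)^{(-1)^{n+1}}[-2n-2].
\]
Its hypercohomology is $\Ex_\p^*$. Over $B^\circ$ it is isomorphic to $\cR'$, so it maps to $R\jmath_*\cR'$. It remains to check that its stalks are those found in Step 2.

Let $b\in Q\subset Y_n$ and put $P=p-2n-2$. The stalk cohomology of $\cY_n$ at $b$ is the following subspace of $H^*(\Theta_n)$.
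\begin{itemize}
\item[--] If $Q\subset F_n^-$, it is $0$. Here $P\le0$.
\item[--] If $Q\subset F_n^+$, it is everything. Here $P\ge k$.
\item[--] Otherwise, it consists of the constants. Here $0\le P\le k-1$.
\end{itemize}
In each case this subspace contains $H^i(\Theta_n)$ for $i<P$ and vanishes in degrees $>P$. In degree $P$ it vanishes, unless $P=0$ and $\Theta_{n'}=\emptyset$ for all $n'<n$; then it consists of the constants. The constants have eigenvalue $+1$, so they contribute to $\cC'$ exactly when $n$ is odd. This is $(*)$, and therefore $\cC'\simeq\cC_\p$.
\end{proof}

\subsection{The braid}

\begin{theorem}\label{D}
Consider a mobile action of $S^3$ on $M$ and a perversity $\per0\le\p\le\tp$. There is a complex $\cG_\p$ on $B=M/S^3$ such that the sequences
\begin{align*}
\text{\ding{192}}\quad&\cdots\to H^{*-1}(M)\to\HH^{*-1}(B;\cG_\p)\to\IH^*_\p(B)\to H^*(M)\to\cdots\\
\text{\ding{193}}\quad&\cdots\to\HH^{*-1}(B;\cG_\p)\to\IH^{*-4}_{\p-\e}(B)\to\Ex^*_\p\to\HH^*(B;\cG_\p)\to\cdots\\
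\text{\ding{194}}\quad&\cdots\to H^{*-1}(M)\to\IH^{*-4}_{\p-\e}(B)\to\HH^*(B;\cK_\p)\to H^*(M)\to\cdots\\
\text{\ding{195}}\quad&\cdots\to\HH^{*-1}(B;\cK_\p)\to\Ex^{*-1}_\p\to\IH^*_\p(B)\to\HH^*(B;\cK_\p)\to\cdots
\end{align*}
form an exact commutative braid, with $\Ex^*_\p$ given by \eqref{Ex}. Moreover:
\begin{enumerate}
\item[(a)] if $\p\ge2$ on $\stra_1$, the Gysin term is $\HH^*(B;\cG_\p)=\IH^{*-3}_{\p-\per4}(B)$;
\item[(b)] if $\p\le\tp-2$ on $\stra_1$, the co-Gysin term is $\HH^*(B;\cK_\p)=\IH^*_{\p+\per4-\e}(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $B^\circ$, the cone of $c\colon\cA_{-2}[-4]\to\cA_2$ is $\cW_{\p+\per2}$. The singular orbits there have weights at most $2$, so this cone is quasi-isomorphic to $R\pi_*\R$ by Proposition~\ref{stalks}(a). Lemma~\ref{fixed} then gives $\operatorname{cone}(Tc)\simeq R\pi_*\R$.

Consider the triple of complexes
\[
T\cA_0\ \subset\ \cK_\p\ \subset\ \operatorname{cone}(Tc),
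\]
and put $\cG_\p=\operatorname{cone}(Tc)/T\cA_0$. The other two quotients are $\cC_\p$ and, by \eqref{TA}, $\IC_{\p-\e}[-3]$. The four long exact sequences of a triple form a commutative braid \cite{Wall}. With Proposition~\ref{exotic}, they are \ding{192}--\ding{195}.

The morphism $\IC_\p\to R\pi_*\R$ given by this triple is the pullback over $U$. By Lemma~\ref{ext}, it coincides with the morphism in Theorem~\ref{C}(a). Comparing the cones gives (a).

Under the hypothesis of (b), Proposition~\ref{trunc} applies to $\p+\per2$ over $B^\circ$. So $\cK_\p$ is the Deligne sheaf for the perversity equal to $\p+2$ on $\stra_1$ and to $\p$ on $\stra_3$. This perversity is $\p+\per4-\e$.
\end{proof}

\begin{remarks}\label{Rem2}\

(a) The main theorem of \cite{RS25}, as stated in its arXiv version, has in place of $\Ex_\p^*$ the term
\begin{equation}\label{old}
\bigoplus_{S\in\stra_1}\IH^{*-2p_S-2}_{\per{P_S}}\bigl(\per S^{S^1}\bigr)^{(-1)^{p_S+1}},\qquad\per{P_S}(Q)=\p(Q)-2p_S-2,
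\end{equation}
computed with intersection forms on $S^{S^1}$. The following example shows that \eqref{old} does not always fit into an exact braid.

Let $S^3$ act on $M=\R^3\oplus\R^4$ by rotations on the first factor and by quaternion multiplication on the second. The singular strata are $S=\R^3\menos\{0\}$, of codimension $4$, and $Q=\{0\}$, of codimension $7$. Take $\p(S)=0$ and $\p(Q)=2$, so that $\per0\le\p\le\tp$ and $\per{P_S}(Q)=0$.

The space $\per S^{S^1}$ is a line, on which $\Z_2$ acts by $-1$. In degree $2$, the term \eqref{old} is the space of odd locally constant functions on $\R\menos\{0\}$. It has dimension $1$. Whatever the co-Gysin term may be, it vanishes in degree $2$ by \ding{194}, since $H^2(M)=0$. By \ding{195}, the term \eqref{old} in degree $2$ would then inject into $\IH^3_\p(M/S^3)$. But this group is zero, because $M/S^3$ is a cone with apex $Q$ and $\p(Q)=2$. On the other hand, \eqref{Ex} gives $\Ex^*_\p=H^{*-2}(\R)^{-1}=0$.

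(b) The discrepancy arises in the computation on cones in \cite[Section~3]{RS25}. A cocycle of degree $\p(Q)$ of the quotient complex used there is represented by a form whose differential is basic, while the perversity condition asks for this differential to vanish near $Q$. This is the difference between $h^p(\cR')$ and its subspace $J$ in Step 2 above.

The terms \eqref{Ex} and \eqref{old} agree whenever $\per{P_S}(Q)\neq k_Q-1$ for all $Q\subset\per S$. Indeed, both then take cohomology relative to $Q$ if $\per{P_S}(Q)<0$, remove $Q$ if $\per{P_S}(Q)\ge k_Q$, and ignore $Q$ otherwise. In particular, for $\p=\per0$ both reduce to the exotic term $H^{*-2}(M^{S^1})^{-1}$ of \cite{RS13}.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Br} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

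\bibitem{FW} M.~Franz and A.~Weber, \emph{Weights in cohomology and the Eilenberg--Moore spectral sequence}, Ann. Inst. Fourier \textbf{55} (2005), 673--691.

\bibitem{Fr} G.~Friedman, \emph{Intersection homology with general perversities}, Geom. Dedicata \textbf{148} (2010), 103--135.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology II}, Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{GHV} W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, curvature, and cohomology}, Vol.~III, Academic Press, 1976.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.

\bibitem{HS} G.~Hector and M.~Saralegi, \emph{Intersection cohomology of $S^1$-actions}, Trans. Amer. Math. Soc. \textbf{338} (1993), 263--288.

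\bibitem{KW} Y.-H. Kiem and J.~Woolf, \emph{The cosupport axiom, equivariant cohomology and the intersection cohomology of certain symplectic quotients}, arXiv:math/0101255.

\bibitem{MW} T.~Maszczyk and A.~Weber, \emph{Koszul duality for modules over Lie algebras}, Duke Math. J. \textbf{112} (2002), 511--520.

\bibitem{Raz} P.~Ra\'zny, \emph{A spectral sequence for equidimensional actions of compact Lie groups}, arXiv:2510.07903.

\bibitem{RS13} J.~I. Royo Prieto and M.~Saralegi-Aranguren, \emph{The Gysin sequence for $S^3$-actions on manifolds}, Publ. Math. Debrecen \textbf{83} (2013), 275--289; arXiv:1001.0388.

\bibitem{RS25} J.~I. Royo Prieto and M.~Saralegi-Aranguren, \emph{The Gysin braid for $S^3$-actions on manifolds}, Pacific J. Math. \textbf{337} (2025), 297--337; arXiv:2301.09002.

\bibitem{RS26} J.~I. Royo Prieto and M.~Saralegi-Aranguren, \emph{Spectral sequence of an isometric action}, arXiv:2602.00271.

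\bibitem{S93} M.~Saralegi, \emph{A Gysin sequence for semifree actions of $S^3$}, Proc. Amer. Math. Soc. \textbf{118} (1993), 1335--1345.

\bibitem{S96} M.~Saralegi-Aranguren, \emph{Cohomologie d'intersection des actions toriques simples}, Indag. Math. (N.S.) \textbf{7} (1996), 389--417.

\bibitem{S05} M.~Saralegi-Aranguren, \emph{De Rham intersection cohomology for general perversities}, Illinois J. Math. \textbf{49} (2005), 737--758.

\bibitem{Wall} C.~T.~C. Wall, \emph{On the exactness of interlocking sequences}, Enseign. Math. (2) \textbf{12} (1966), 95--100.

\end{thebibliography}

\end{document}
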